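\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\title{Derived rules for CZF: \\ continuous choice on formal spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{exam}[theo]{Examples}
\newtheorem{rema}[theo]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\Tr}{\mathcal{T}}
\newcommand{\CZF}{\mathbf{CZF}}
\newcommand{\IZF}{\mathbf{IZF}}
\newcommand{\Pow}{\mathbf{Pow}}
\newcommand{\Sep}{\mathbf{Sep}}
\newcommand{\eps}{\mathrel{\varepsilon}}
\newcommand{\cov}{\mathrel{\lhd}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\up}{{\uparrow}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\ext}{\mathrm{ext}}
\newcommand{\Val}{\mathrm{Val}}
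\newcommand{\nil}{\mathrm{nil}}
\newcommand{\pr}[1]{\langle #1\rangle}

\begin{document}

\maketitle

\begin{abstract}
\noindent
We prove that constructive Zermelo--Fraenkel set theory, with no additional axioms, is closed under a rule of local continuous choice on every geometrically defined formal space, countable or not. The covers and maps it provides are formal ones. We then determine exactly which of these spaces satisfy the continuity rule and which satisfy the covering rule, the common generalisation of the Fan, Heine--Borel and Bar Induction rules. We also show that adding the power set axiom destroys closure under the Bar Induction rule.
\end{abstract}

\section{Introduction}

Brouwer's analysis rests on principles which say that choices can be made continuously and that covers are generated inductively. Aczel's set theory $\CZF$ does not prove these principles, but one may ask how far they hold as derived rules, that is, for choices and covers whose existence has been \emph{proved}.

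Van den Berg and Moerdijk \cite{BM} showed that $\CZF$ is closed under the Fan rule. They obtained the Bar Induction rule and a continuity rule for Baire space for extensions $\CZF^+$ which prove the set compactness theorem and are stable under sheaves, and the Heine--Borel rule for the Dedekind reals in the presence of countable choice. They also expected a continuity rule to hold for the Dedekind reals and for many other formal spaces. The goal of this paper is to find the general rule behind these results, to prove it for $\CZF$ itself, and to locate its limits. The rule reads as follows (Theorem \ref{main}). Let $\varphi$ be any formula of set theory. If $\CZF$ proves
\begin{quote}
for every point $x$ of $X$ there is a point $y$ of $Y$ such that $\varphi(x,y)$,
\end{quote}
then there is an explicit family of basic opens $p_j$ of $X$ and relations $F_j$ for which $\CZF$ proves that
\begin{itemize}
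\item[-] the $p_j$ cover $X$ in the formal, inductive sense,
\item[-] each $F_j$ is a morphism of formal spaces from $p_j$ to $Y$,
\item[-] $\varphi(x,F_j(x))$ holds for every point $x$ of $p_j$.
\end{itemize}
Here $X$ and $Y$ are inductively generated formal spaces which are \emph{geometric}: their basic opens and basic covers are recursively enumerable relative to a parameter, which ranges over all models of a geometric theory. This includes the recursively presented spaces, but also the space $B^\N$ for an arbitrary set $B$ and the completion of an arbitrary metric space. Nothing else is asked of $X$. It need not be countably based or presentable, and its points need not form a set. Of $Y$ we ask that it is provably $T_1$, and we prove a version which does without this.

The rule leads to two characterisations among geometric formal spaces.
\begin{itemize}
\item[-] All provably defined functions into $Y$ come from morphisms of formal spaces if and only if $Y$ is provably $T_1$ (Theorem \ref{continuity}).
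\item[-] All provable pointwise covers in $X$ are provably formal covers if and only if $X$ is provably overt, with positivity witnessed by points (Theorem \ref{covering}).
\end{itemize}
In particular, all the rules mentioned above hold for $\CZF$ without set compactness or choice, as does the continuity rule for the Dedekind reals. So does the Bar Induction rule for trees which branch over an arbitrary set, or over the reals. Such results do not pass automatically to stronger theories: the Bar Induction rule holds for $\CZF$ and for $\IZF$, but we show in Appendix \ref{app} that it fails for the intermediate theory $\CZF+\Pow$.

The method of \cite{BM} is to take sheaves over Joyal's double of $X$. This needs $X$ to be presentable, and already for formal Baire space $\CZF$ cannot prove that \cite[Appendix A]{BM}. We therefore separate the two tasks which the double performs. In Section \ref{real}, a nondeterministic realizability interpretation with truth replaces $\varphi$ by geometric relations. Its realizers are finite objects, so each of them depends on only a finite part of the point $x$; this is the source of local continuity. In Section \ref{generic}, geometric statements about points are turned into formal covers. Here a model without Subset Collection is enough, and such a model can be built without a presentation.

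Rules of continuity and local continuous choice for complete separable metric spaces go back to Beeson \cite{Be77,Be85}, Hayashi \cite{Ha80}, and Joyal and Grayson (see \cite{Gr84} and \cite[Section 15.4]{TvD}), for systems such as explicit mathematics, higher-order arithmetic and $\IZF$. The Bar Induction rule for $\IZF$ is due to Hayashi \cite{Ha82}. For $\CZF$, Rathjen \cite{Ra05} proved the numerical existence property and Church's rule, and Frittaion, Nemoto and Rathjen \cite{FNR} proved the choice rule and the existence property in all finite types; the unrestricted existence property fails \cite{Sw14}. Our realizability model combines the names of \cite{Ra05} with multivalued computation over an abstract structure in the style of Moschovakis \cite{Mo69}. The use of many-valued realizers to avoid countable choice comes from Lifschitz \cite{Li79}; see also \cite{CAT}. Section \ref{generic} draws on \cite{Ac78,GR94,Ra16,Ga06,CLR}, as indicated there. That geometric constructions are continuous is a familiar theme \cite{Vi14}. Our results show that, for $T_1$ targets, every construction carried out in $\CZF$ can be replaced by a geometric one.

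\section{Constructive set theory}

\subsection{CZF}

We take the axioms of $\CZF$ as listed in \cite[Section 2]{BM}, and write $\CZF^-$ for the theory without Subset Collection. Full Separation and Power Set are denoted by $\Sep$ and $\Pow$; adding both to $\CZF$ gives $\IZF$.

The following facts are standard (see \cite{AR}). In $\CZF^-$, any class of rules, each with a set of premises, generates a least closed class, for which induction is available for all formulas. Definitions by recursion on $\N$ or on $\in$, finite sequences, quotients and finite choice are available as well. Subset Collection is equivalent over $\CZF^-$ to \emph{Fullness}: for sets $a,b$ there is a set of total relations from $a$ to $b$ such that every total relation from $a$ to $b$ includes one of them.

\subsection{Intensional axioms}

We shall build several models, and a device of Friedman \cite{Fr73} lets us deal with equality once for all of them. Consider intuitionistic logic with three binary relation symbols $\eps$, $\in$, $=$ and no equality axioms. A formula is \emph{$\varepsilon$-bounded} if it is built from formulas $x\in y$ and $x=y$ using the connectives and the quantifiers $\forall x\eps a$ and $\exists x\eps a$. Write $\mathrm{B}(x\eps a,y\eps b)\,\varphi$ for $(\forall x\eps a)(\exists y\eps b)\,\varphi\land(\forall y\eps b)(\exists x\eps a)\,\varphi$. The \emph{intensional axioms} are:
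\begin{description}
\item[(I1)] $x\in y\leftrightarrow(\exists z\eps y)\,x=z$, and $x=y\leftrightarrow(\forall z\eps x)\,z\in y\land(\forall z\eps y)\,z\in x$.
\item[(I2)] $\forall x\,((\forall y\eps x)\,\varphi(y)\to\varphi(x))\to\forall x\,\varphi(x)$.
\item[(I3)] $\exists c\,(a\eps c\land b\eps c)$, and $\exists c\,(\forall y\eps a)(\forall z\eps y)\,z\eps c$, and \\ $\exists c\,(\exists x\,x\eps c\land(\forall x\eps c)(\exists y\eps c)\,x\eps y)$.
\item[(I4)] $\exists c\,\forall z\,(z\eps c\leftrightarrow z\eps a\land\varphi(z))$, for $\varepsilon$-bounded $\varphi$.
\item[(I5)] $(\forall x\eps a)\,\exists y\,\varphi\to\exists b\,\mathrm{B}(x\eps a,y\eps b)\,\varphi$.
\item[(I6)] $\exists c\,\forall z\,((\forall x\eps a)(\exists y\eps b)\,\varphi(x,y,z)\to(\exists d\eps c)\,\mathrm{B}(x\eps a,y\eps d)\,\varphi(x,y,z))$.
\end{description}

\begin{lemm}\label{intensional}
For formulas without $\varepsilon$, the axioms {\rm (I1)--(I5)} imply the equality axioms and $\CZF^-$. Together with {\rm (I6)} they imply $\CZF$. Moreover, $\Sep$ follows if {\rm (I4)} is assumed for all formulas, and $\Pow$ follows from $\exists c\,\forall x\,(\exists d\eps c)\,\forall z\,(z\eps d\leftrightarrow z\eps a\land z\in x)$.
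\end{lemm}
\begin{proof}
The relation $=$ is symmetric by (I1), and reflexive and transitive by induction on its first argument. By (I1) again, $x\eps y$ implies $x\in y$, and $\in$ respects $=$ in both arguments. So every formula without $\varepsilon$ respects $=$, and in front of such a formula the quantifiers $\forall x\eps a$ and $\exists x\eps a$ are equivalent to $\forall x\in a$ and $\exists x\in a$. Extensionality now follows from (I1), and each remaining axiom from its intensional form. For Empty Set, Pairing, Union and $\Pow$ one uses Bounded Separation to remove unwanted elements.
\end{proof}

\section{Predicative locale theory}

\subsection{Formal spaces, points and morphisms}

All our formal spaces are inductively generated, as in \cite{CSSV} and \cite[Section 3]{BM}. Thus a \emph{formal space} $X$ consists of a preordered set $\PP=\PP_X$ of basic opens, and of sets $C(p,i)\subseteq\dn p$ for $p\in\PP$ and $i\in I(p)$. These must satisfy the \emph{covering axiom}: if $q\leq p$ and $i\in I(p)$, then $C(q,j)\subseteq\dn C(p,i)$ for some $j\in I(q)$.

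For a class $S\subseteq\PP$ we write $p\cov S$ if $p$ lies in the least class which includes $\dn S$ and contains $q$ whenever it includes some $C(q,i)$. We say that $S$ \emph{covers} $X$ if $p\cov S$ for all $p$. The usual inductions, which need no presentation, give the following facts. If $q\leq p\cov S$, then $q\cov S$. If $p\cov S$ and $s\cov S'$ for all $s\in S$, then $p\cov S'$. If $p\cov S$ and $p\cov S'$, then $p\cov\dn S\cap\dn S'$.

A \emph{point} is an inhabited, upwards closed, downwards directed subset $x\subseteq\PP$ which meets $C(p,i)$ whenever $p\in x$ and $i\in I(p)$. The class of points is $\pt(X)$, and $\ext(p)$ is the class of points containing $p$. Restricting to $\dn p$ gives a formal space $X|p$, whose points we identify with the members of $\ext(p)$.

A \emph{morphism} $F\colon X\to Y$ is a relation $F\subseteq\PP_X\times\PP_Y$ such that:
\begin{description}
\item[(M1)] If $F(u,v)$, $u'\leq u$ and $v\leq v'$, then $F(u',v')$.
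\item[(M2)] $\{u:\exists v\,F(u,v)\}$ covers $X$.
\item[(M3)] If $F(u,v)$ and $F(u,v')$, then $u\cov\{u':(\exists w\leq v,v')\,F(u',w)\}$.
\item[(M4)] If $F(u,v)$ and $i\in I(v)$, then $u\cov\{u':(\exists w\in C(v,i))\,F(u',w)\}$.
\end{description}
(In \cite{BM} the relation is also closed under covers in its first argument. This normalisation does not change the map of locales, and we omit it.) A morphism sends a point $x$ to the point $F(x)=\{v:(\exists u\in x)\,F(u,v)\}$. Note that $x\subseteq x'$ implies $F(x)\subseteq F(x')$.

\begin{defi}
A formal space is $T_1$ if $x\subseteq x'$ implies $x=x'$ for all points $x,x'$. It is \emph{pointwise overt} if for every basic open $p$,
\[ p\cov\{q\leq p:\ext(p)\text{ is inhabited}\}. \]
\end{defi}

The second condition is much weaker than having enough points. It holds, for instance, as soon as every basic open contains a point.

\subsection{Geometric relations and theories}

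For a set $A$, let $\Tr(A)$ be the set of \emph{trees} generated by a pairing operation from a constant $\nil$ and a leaf for each $m\in A$. To be definite, $\nil=\emptyset$, $\mathrm{leaf}(m)=(\emptyset,m)$ and $\pr{a,b}=(\{\emptyset\},(a,b))$. Tuples, finite lists and the numerals $0=\nil$, $n+1=\pr{\nil,n}$ are trees, so relations between trees can be treated as sets of trees. A \emph{structure} is a tuple $M=(A,D_1,\ldots,D_k)$ with $D_i\subseteq\Tr(A)$.

\begin{defi}
A \emph{program} is a finite set of Horn clauses $\beta_1\land\dots\land\beta_n\to R(t)$, with $n\geq0$. Here $R$ is an auxiliary symbol, each $\beta_l$ has the form $\mathrm{Leaf}(s)$, $D_i(s)$ or $R'(s)$ with $R'$ auxiliary, and terms are built from variables, $\nil$ and pairing. A \emph{geometric relation} is given by a program and one of its auxiliary symbols $R$. Its value $R(M)$ is the set of trees $a$ such that $R(a)$ can be derived, by finitely many instances of the clauses, from facts $\mathrm{Leaf}(b)$ and $D_i(b)$ true in $M$.

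A \emph{geometric theory} $\TT$ is a finite list of inclusions $P\subseteq Q$ between geometric relations. A \emph{model} is a structure in which these hold.
\end{defi}

The geometric relations include equality and the recursively enumerable relations on numerals. They are closed under $\land$, $\lor$, $\exists$, universal quantification over the entries of a list, and finitary inductive definitions. In particular, satisfaction of a positive existential formula, given by its code, is a geometric relation. Hence our notion includes every geometric theory in the usual sense whose axioms and disjunctions are recursively enumerable.

A \emph{homomorphism} is a map of underlying sets whose extension to trees preserves the $D_i$. It sends derivations to derivations of the same \emph{size}, meaning the number of symbols, where each leaf counts as one symbol. A structure is \emph{finite} if $A=\{0,\ldots,n-1\}$ and the $D_i$ are finite. Over a finite structure a program has only finitely many derivations of each size, and they can be listed primitive recursively.

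\begin{lemm}\label{finitary}
\begin{enumerate}
\item Let $h\colon N\to M$ be a homomorphism with $N$ finite, and suppose that finitely many geometric relations hold in $M$ of $(h\vec a,\vec b)$. Then $h=h'g$ for homomorphisms $g\colon N\to N'$ and $h'\colon N'\to M$ with $N'$ finite, in such a way that the same relations hold in $N'$ of $(g\vec a,\vec b')$, for some $\vec b'$ with $h'\vec b'=\vec b$.
\item Let $M$ be the colimit of a chain $N_0\to N_1\to\cdots$. Every tree over $M$ comes from some $N_j$. If a geometric relation holds in $M$ of trees coming from $N_j$, then it holds of their images in some $N_l$.
\end{enumerate}
\end{lemm}
\begin{proof}
For (1), choose derivations in $M$ and add to $N$ a new element for each occurrence of a leaf in them or in $\vec b$. Identify those elements which have to be equal for the derivations to be correct and to have the required conclusions, and add the facts $D_i(c)$ which they use. These are finitely many identifications and facts, all true in $M$. Note that we never have to decide an equality in $M$. For (2), observe that finitely many identifications and facts true in $M$ are already true in some $N_l$.
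\end{proof}

\subsection{Geometric formal spaces}

\begin{defi}
A \emph{geometric formal space} $X$ over $\TT$ consists of geometric relations $\PP$, $\leq$, $I$, $C$ such that $\CZF$ proves that they define a formal space in every model of $\TT$.
\end{defi}

From now on, ``$\CZF$ proves $\psi$'' means that $\CZF$ proves that $\psi$ holds for all models $M$ of the theory at hand and all values of the other free variables. We usually suppress $M$.

\begin{exam}\label{examples}
(1) If $\TT$ has no relations $D_i$ and says that $A$ is empty, then geometric means recursively enumerable. At the other extreme, formal spaces are themselves the models of a geometric theory, so $X$ may be a variable ranging over all of them.

(2) A geometric set $B$, ordered by equality and with no basic covers, is a \emph{discrete} space. Its points are the singletons, so it is $T_1$.

(3) For a geometric set $B$, the space $B^\N$ has the finite sequences from $B$ as basic opens, with $v\leq u$ if $v$ extends $u$. Each $u$ has the one basic cover $\{u*b:b\in B\}$. The points are the functions $\N\to B$, and the space is $T_1$. It is pointwise overt, since any $b\in B$ gives a point $u*b*b*\cdots$ of $u$. For $B=\N$ this is formal Baire space.

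(4) Pseudometric spaces $(A,d)$ are the models of a geometric theory, with relations $d(a,b)<r$ and $d(a,b)>r$ for rational $r$. The \emph{completion} \cite{Vi05} has basic opens $(a,r)\in A\times\mathbb{Q}_{>0}$. Put $(a,r)<(b,s)$ if $d(a,b)+r<s$, let $\leq$ mean ``$<$ or $=$'', and let $C(p,n)$ consist of the $q<p$ of radius less than $2^{-n}$. Every ball $(a,r)$ contains the point $\{(b,s):d(a,b)<s\}$. The space is also $T_1$: if $x\subseteq x'$ and $p\in x'$, choose $q<p$ in $x'$; then any sufficiently small ball in $x$ has a common refinement with $q$, and so lies below $p$. For $A=\mathbb{Q}$ the points are the Dedekind reals.
\end{exam}

Being a point is expressed by inclusions between geometric relations. So the pairs $(M,x)$ with $x\in\pt(X)$ are the models of a geometric theory $\TT[X]$, which has one more relation symbol. Let $R$ be a geometric relation in this larger language. Then ``$a\in R(M,\up p)$'' is a geometric relation of $a$ and $p$ in the old language: replace $x(t)$ by $p\leq t$ in the program and carry $p$ along as an argument. Since derivations are finite and points are directed,
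\begin{equation}\label{scott}
R(M,x)=\bigcup_{p\in x}R(M,\up p)\qquad\text{for } x\in\pt(X).
\end{equation}

\section{A realizability model}\label{real}

In this section $U$ is $\CZF$, possibly extended by $\Sep$, $\Pow$ or both. We reason in $U$ about a model $M=(A,D_1,\ldots,D_k)$ of $\TT$, and write $\Tr=\Tr(A)$.

\subsection{Multivalued application}

Fix a finite list $R_0,\ldots,R_n$ of binary geometric relations. It must contain the graphs of the two projections and of the selector $\pr{i,a_0,a_1}\mapsto a_i$ ($i=0,1$), as well as finitely many relations arising from Lemma \ref{absolute}. The latter depend only on the theory and the spaces under discussion. We define a geometric relation $a\cdot b\leadsto c$ by the clauses
\[
\begin{array}{lll}
\pr{0,0}\cdot a\leadsto\pr{1,a}, & \pr{1,a}\cdot b\leadsto a, & \pr{2,0}\cdot a\leadsto\pr{3,a},\\
\pr{3,a}\cdot b\leadsto\pr{4,a,b}, & \pr{5,0}\cdot a\leadsto\pr{6,a}, & \pr{6,a}\cdot b\leadsto\pr{a,b},
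\end{array}
\]
\[
\begin{array}{ll}
\pr{4,a,b}\cdot c\leadsto f & \text{if } a\cdot c\leadsto d,\ b\cdot c\leadsto e \text{ and } d\cdot e\leadsto f,\\
\pr{7,j}\cdot a\leadsto b & \text{if } R_j(a,b).
\end{array}
\]
\emph{Terms} are built from variables and trees by application. A closed term has a set of values: $\Val(a)=\{a\}$ for a tree $a$, and $c\in\Val(st)$ if $a\cdot b\leadsto c$ for some $a\in\Val(s)$ and $b\in\Val(t)$. A term is \emph{pure} if no element of $A$ occurs in it. For a pure term $t(\vec x)$, the relation $c\in\Val(t(\vec a))$ is geometric.

The trees $\pr{0,0}$ and $\pr{2,0}$ behave as the combinators $\mathbf{k}$ and $\mathbf{s}$. So bracket abstraction gives a term $\lambda x.t$ with exactly one value, such that $\Val((\lambda x.t)a)=\Val(t[a/x])$ for every tree $a$. We also have pairs $\pr{s,t}$, projections $t_0,t_1$ and definition by cases. Two occurrences of a term may take different values, so a value which is needed twice must first be bound by a $\lambda$.

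\subsection{Realizability with truth}

As in \cite{Ra05}, the class of \emph{names} is defined inductively. A name is a pair $x=(x^\circ,x^*)$ of sets, where $x^*$ consists of pairs $(a,z)$ with $a\in\Tr$ and $z$ a name such that $z^\circ\in x^\circ$. Every set $s$ has a name $(s,\emptyset)$. For a formula $\varphi$ with names as parameters, $\varphi^\circ$ is obtained by replacing each $x$ by $x^\circ$ and $\varepsilon$ by $\in$.

We define $a\Vdash\varphi$ for trees $a$. For a closed term $t$, we write $t\Vdash\varphi$ if \emph{$t$ has a value and all its values realize $\varphi$}. Nothing realizes $\bot$, and
\[
\begin{array}{lcl}
a\Vdash x\eps y & \Leftrightarrow & (a,x)\in y^*\\
a\Vdash\varphi\land\psi & \Leftrightarrow & a=\pr{b,c}\text{ with } b\Vdash\varphi\text{ and } c\Vdash\psi\\
a\Vdash\varphi\lor\psi & \Leftrightarrow & a=\pr{0,b}\text{ with } b\Vdash\varphi,\text{ or } a=\pr{1,b}\text{ with } b\Vdash\psi\\
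a\Vdash\varphi\to\psi & \Leftrightarrow & \varphi^\circ\to\psi^\circ,\text{ and } ab\Vdash\psi\text{ for all trees } b\Vdash\varphi\\
a\Vdash\forall x\,\varphi(x) & \Leftrightarrow & a\Vdash\varphi(x)\text{ for all names } x\\
a\Vdash\exists x\,\varphi(x) & \Leftrightarrow & a\Vdash\varphi(x)\text{ for some name } x.
\end{array}
\]
It follows that $a\Vdash(\forall z\eps x)\,\varphi(z)$ if and only if $(\forall z\in x^\circ)\,\varphi^\circ(z)$ and $ab\Vdash\varphi(z)$ for all $(b,z)\in x^*$. Likewise, the realizers of $(\exists z\eps x)\,\varphi(z)$ are the $\pr{b,c}$ with $(b,z)\in x^*$ and $c\Vdash\varphi(z)$ for some $z$. We can therefore define the sets of realizers of $x\in y$ and $x=y$, by recursion on names, to be those of the right-hand sides in (I1). For the same reason, the realizers of any $\varepsilon$-bounded formula form a set.

An induction on formulas gives the \emph{truth property}: if $a\Vdash\varphi$, then $\varphi^\circ$. We call a statement \emph{realized} if there is a pure closed term which, provably in $U$, realizes it for all $M$ and all names substituted for its free variables.

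\begin{prop}\label{sound}
Every theorem of $U$ is realized.
\end{prop}
\begin{proof}
To a natural deduction of $\psi$ from $\varphi_1,\ldots,\varphi_m$ one assigns the usual term $t(x_1,\ldots,x_m)$, and shows that $t(\vec a)\Vdash\psi$ whenever the trees $a_l$ realize the $\varphi_l$. For $\to$-elimination, if $s\Vdash\varphi\to\psi$ and $t\Vdash\varphi$, then $st\Vdash\psi$ by the definition of $\Val$. For $\to$-introduction, the truth property supplies the condition $\varphi^\circ\to\psi^\circ$. For $\lor$- and $\exists$-elimination the term has the form $(\lambda c.s)t$, where $t$ realizes the major premise, and each value of $t$ is treated separately. The other rules are immediate. By Lemma \ref{intensional} it remains to realize the intensional axioms. All of them are true when $\varepsilon$ is read as $\in$, and (I1) is realized by identities.

(I2). Let $w$ be the value of $\lambda v\,a.\,a(\lambda b.vva)$, so that $wwa$ has the same values as $a(\lambda b.wwa)$. If $a$ realizes the premise, then $\forall x\,\varphi^\circ(x)$ holds by Set Induction, and $wwa\Vdash\varphi(x)$ follows by induction on the name $x$.

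(I3). For pairing use
\[ \{a,b\}^\sim=(\{a^\circ,b^\circ\},\{(0,a),(1,b)\}). \]
For union take $c^\circ=\bigcup a^\circ$, and let $c^*$ consist of all $(0,z)$ with $z$ occurring in $y^*$ for some $y$ occurring in $a^*$. For infinity put $\nu_n=(n,\{(m,\nu_m):m<n\})$ and $c=(\omega,\{(n,\nu_n):n\in\N\})$.

(I4). Take $c^\circ=\{z\in a^\circ:\varphi^\circ(z)\}$ and $c^*=\{(\pr{i,r},z):(i,z)\in a^*,\ r\Vdash\varphi(z)\}$. Both implications are realized by the identity. With $\Sep$ this works for all formulas. With $\Pow$, the names $d$ such that $d^\circ\subseteq a^\circ$ and every name occurring in $d^*$ occurs in $a^*$ form a set $Z$. Then $(\mathrm{Pow}(a^\circ),\{0\}\times Z)$ witnesses the last formula of Lemma \ref{intensional}.

(I5). For a tree $e$ put
\[ I_e=\{(i,x,r):(i,x)\in a^*,\ r\in\Val(ei)\}. \]
For a set $K$ of quadruples $(i,x,r,y)$, with $i,r$ trees and $x,y$ names, and for any set $s$, define the name
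\[ [K,s]=\big(s\cup\{y^\circ:(i,x,r,y)\in K\},\ \{(\pr{i,r},y):(i,x,r,y)\in K\}\big). \]
Suppose $e\Vdash(\forall x\eps a)\,\exists y\,\varphi(x,y)$. By Strong Collection there is a relation $K$ with domain $I_e$ such that $r\Vdash\varphi(x,y)$ for all $(i,x,r,y)\in K$. By the truth property and Strong Collection there is an $s$ with $\mathrm{B}(x\in a^\circ,y\in s)\,\varphi^\circ$. For any such $K$ and $s$,
\begin{equation}\label{coll}
\big\langle\,\lambda i.(\lambda r.\pr{\pr{i,r},r})(ei),\ \lambda c.c\,\big\rangle\Vdash\mathrm{B}(x\eps a,y\eps[K,s])\,\varphi.
\end{equation}

(I6). Let $Z$ be the set of names occurring in $b^*$. By Fullness and Strong Collection there is a set $\mathcal{K}$ of sets of quadruples such that, for each $e\in\Tr$, every total relation from $I_e$ to $Z$ includes a total one which belongs to $\mathcal{K}$. Let $c_0$ witness Subset Collection for $a^\circ$, $b^\circ$ and $\varphi^\circ$. Put
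\[ c^*=\{(0,[K,s]):K\in\mathcal{K},\ s\in c_0\},\qquad c^\circ=c_0\cup\{d^\circ:(0,d)\in c^*\}. \]
Suppose $e'\Vdash(\forall x\eps a)(\exists y\eps b)\,\varphi(x,y,z)$, and let $e$ be the value of $\lambda i.(e'i)_1$. For each $(i,x,r)\in I_e$ there is a $y\in Z$ with $r\Vdash\varphi(x,y,z)$. Strong Collection gives a total relation consisting of such quadruples, and we shrink it to a total $K\in\mathcal{K}$. By the truth property a suitable $s$ can be found in $c_0$. Pairing $0$ with the term in (\ref{coll}) gives a realizer of the conclusion.
\end{proof}

\subsection{Geometric witnesses}

Next we place $M$ inside the model. Each tree $a$ is built from $\emptyset$ and elements $m\in A$ by forming unordered pairs. Carrying out the same construction with $(\emptyset,\emptyset)$, $(m,\emptyset)$ and $\{-,-\}^\sim$ gives a name $\hat a$ with $\hat a^\circ=a$. For $R\subseteq\Tr$ put
\[ \tilde R=(R,\{(a,\hat a):a\in R\}),\qquad \tilde A=(A,\{(\mathrm{leaf}(m),(m,\emptyset)):m\in A\}), \]
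and let $\tilde M=(\tilde A,\tilde D_1,\ldots,\tilde D_k)$. For a geometric relation $R$, we write $\tilde R$ for the name attached to $R(M)$.

\begin{lemm}\label{absolute}
Let finitely many geometric relations $R$ be given. For a suitable choice of $R_0,\ldots,R_n$ it is realized that $\tilde\Tr=\Tr(\tilde A)$, that $\tilde R=R(\tilde M)$ for each given $R$, and that $\tilde M$ is a model of $\TT$.
\end{lemm}
\begin{proof}
Call a formula $\psi$ \emph{positive} if it is built from formulas $s=t$, $\mathrm{Leaf}(t)$ and $R(t)$, with $R$ geometric, using $\bot$, $\land$, $\lor$ and existential quantifiers over trees. Let $\tilde\psi$ be obtained by reading $R(t)$ as $t\in\tilde R$ and $\mathrm{Leaf}(t)$ as $(\exists m\eps\tilde A)\,t=\mathrm{leaf}(m)$, and by bounding the quantifiers by $\tilde\Tr$.

We claim that there is a pure term $t_\psi$ such that $t_\psi\vec a\Vdash\tilde\psi(\hat a_1,\ldots,\hat a_m)$ whenever $\psi(\vec a)$ holds. It is realized that $(\emptyset,\emptyset)$ is empty and that $\{x,y\}^\sim$ is the unordered pair of $x$ and $y$. So one term realizes $\widehat{\pr{a,b}}=\pr{\hat a,\hat b}$ for all $a,b$. Together with $a\Vdash\hat a\eps\tilde R$ for $a\in R$, and $\mathrm{leaf}(m)\Vdash(m,\emptyset)\eps\tilde A$, this settles the atomic cases. Conjunctions are clear. For $\exists b\,\psi(\vec a,b)$, include $\psi$ as some $R_j$ and take
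\[ \lambda\vec a.(\lambda b.\pr{b,t_\psi\vec a\,b})(\pr{7,j}\pr{\vec a}). \]
For $\psi_0\lor\psi_1$, use in the same way the relation which holds of $(\vec a,i)$ when $\psi_i(\vec a)$.

It follows that if $\psi,\psi'$ are positive and $\forall\vec a\,(\psi\to\psi')$ holds in $M$, then a fixed term realizes $(\forall\vec x\eps\tilde\Tr)(\tilde\psi\to\tilde\psi')$. Indeed, a realizer of $x\eps\tilde\Tr$ is a tree $a$ with $x=\hat a$. If $\tilde\psi$ has a realizer, then $\psi(\vec a)$ holds by the truth property, and we can use $t_{\psi'}\vec a$.

We apply this observation three times. First, it is realized that $\tilde\Tr$ contains $\nil$ and is closed under pairing, and that each of its elements is $\nil$, a leaf over $\tilde A$, or a pair of its elements. It is also realized, directly from the definitions, that $\tilde\Tr$ contains the leaves over $\tilde A$. In $\CZF$ these facts imply $\tilde\Tr=\Tr(\tilde A)$, by Set Induction.

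Secondly, for each auxiliary symbol $R$ of a program, let $R'(l,a)$ say that $l$ is a numeral and $R(a)$ has a derivation of height at most $l$. This relation is geometric. The following are implications between positive formulas:
\begin{itemize}
\item[-] the relations $R$ are closed under the clauses;
\item[-] $R(a)$ implies $R'(l,a)$ for some $l$;
\item[-] $R'(l,a)$ implies that $l=\pr{\nil,l'}$ for some $l'$, and that $R(a)$ follows by one clause from premises which are true facts $\mathrm{Leaf}(b)$ or $D_i(b)$ or are derivable with height at most $l'$.
\end{itemize}
So their translations are realized. In $\CZF$ the first implies $R(\tilde M)\subseteq\tilde R$, and the other two imply the converse, by induction on $l$.

Finally, we may assume that the relations in the axioms $P\subseteq Q$ of $\TT$ are among the given ones. Each $\tilde P\subseteq\tilde Q$ is realized, so it is realized that $\tilde M$ is a model.
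\end{proof}

\begin{prop}\label{witness}
Let $Y$ be a geometric formal space over $\TT$, and suppose that $U$ proves $(\exists y\in\pt(Y))\,\varphi(M,y,z)$. Then there are geometric relations $E$ and $G$ for which $U$ proves:
\begin{enumerate}
\item $E$ is inhabited;
\item for each $r\in E$, the set $y_r=\{v:G(r,v)\}$ is a point of $Y$;
\item for each $r\in E$ and each $z$ there is a point $y\supseteq y_r$ with $\varphi(M,y,z)$.
\end{enumerate}
\end{prop}
\begin{proof}
Apply Lemma \ref{absolute} to the relations defining $Y$. With Proposition \ref{sound} it gives a pure closed term $e$ which, for every set $z$, realizes
\[ \exists y\,\big(y\text{ is a point of } Y(\tilde M)\land\varphi(\tilde M,y,(z,\emptyset))\big). \]
Put $E=\Val(e)$.

Call a tree $g=\pr{v,s}$ \emph{good} for a name $y$ if $s\Vdash\hat v\in y$; in that case $g_0=v\in y^\circ$. It is realized that a point $y$ is inhabited, is directed and meets the basic covers of its elements, where these statements are written with quantifiers $\varepsilon$-bounded by $\tilde\Tr$ and with the names $\tilde\leq$, $\tilde I$, $\tilde C$. Hence there are pure terms $t^1,t^2,t^3$ with the following properties. Whenever $a$ realizes that $y$ is a point, $g$ and $g'$ are good for $y$, and $i\in I(g_0)$:
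\begin{itemize}
\item[-] each of $t^1a$, $t^2agg'$ and $t^3agi$ has a value, and all their values are good for $y$;
\item[-] every value $h$ of $t^2agg'$ satisfies $h_0\leq g_0$ and $h_0\leq g'_0$;
\item[-] every value $h$ of $t^3agi$ satisfies $h_0\in C(g_0,i)$.
\end{itemize}
The last two use the truth property. Let $\Gamma_r$ be the least set of trees which contains the values of $t^1r_0$, and contains those of $t^2r_0gg'$ and $t^3r_0gi$ whenever $g,g'\in\Gamma_r$ and $i\in I(g_0)$. This is a finitary inductive definition, so the relation
\[ G(r,v)\ \Leftrightarrow\ (\exists g\in\Gamma_r)\ g_0\leq v \]
is geometric.

Now let $r\in E$ and let $z$ be a set. There is a name $y$ such that $r_0$ realizes that $y$ is a point and $r_1\Vdash\varphi(\tilde M,y,(z,\emptyset))$. By the truth property, $y^\circ$ is a point and $\varphi(M,y^\circ,z)$ holds. By induction all members of $\Gamma_r$ are good for $y$, so $y_r\subseteq y^\circ$. The set $y_r$ is upwards closed by definition, inhabited thanks to $t^1$, and directed thanks to $t^2$. Finally, suppose $g\in\Gamma_r$, $g_0\leq v$ and $i\in I(v)$. The covering axiom gives $j\in I(g_0)$ with $C(g_0,j)\subseteq\dn C(v,i)$, and any value of $t^3r_0gj$ shows that $y_r$ meets $C(v,i)$. So $y_r$ is a point.
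\end{proof}

\section{From points to covers}\label{generic}

So far all conclusions concern points. To pass to formal covers we first treat the simplest case. It is what the ordinal analysis of $\CZF$ would lead one to expect, but we give a direct proof.

Let $K$ be a primitive recursive set of finite sequences of natural numbers, provably closed under initial segments. A \emph{path} through $K$ is a function $\beta\colon\N\to K$ such that $\beta(0)=\pr{\,}$ and each $\beta(n+1)$ is an immediate extension of $\beta(n)$. In the next two subsections, pairs and sequences of numbers are coded as numbers.

\begin{prop}\label{paths}
If $\CZF$ proves that there is no path through $K$, then $\CZF^-$ proves that $\pr{\,}\cov\{u:u\notin K\}$ in formal Baire space.
\end{prop}

\subsection{Removing Subset Collection}

\begin{lemm}\label{remove}
If $\CZF$ proves that there is no path through $K$, then so does $\CZF^-$.
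\end{lemm}
\begin{proof}
We use Aczel's interpretation \cite{Ac78} over a recursive type structure, as in \cite{GR94}, but relative to an oracle. Reason in $\CZF^-$ and suppose that $\beta$ is a path. Write $f\cdot i$ for partial recursive application relative to $\beta$; ``computable'' will mean computable from $\beta$.

Generate inductively a class of pairs $(\sigma,S)$ with $\sigma\in\N$ and $S\subseteq\N$. It contains $(\pr{0,k},\{0,\ldots,k-1\})$ and $(\pr{1,0},\N)$. If it contains $(\sigma,S)$ and $(f\cdot i,S_i)$ for each member of a family $(S_i)_{i\in S}$, then it contains
\[ (\pr{2,\sigma,f},\{\pr{i,j}:i\in S,\,j\in S_i\})\quad\text{and}\quad(\pr{3,\sigma,f},\{g:(\forall i\in S)\,g\cdot i\in S_i\}). \]
By induction, $\sigma$ determines $S$. We call $\sigma$ a \emph{type} and write $i:\sigma$ for $i\in S$. By Replacement, the types are closed under sums $\Sigma$ and products $\Pi$ of computable families.

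Let $\mathcal{V}$ be the least class of numbers which contains $a=\pr{\sigma,f}$ whenever $\sigma$ is a type and $f\cdot i\in\mathcal{V}$ for all $i:\sigma$. In this proof we write $\bar a=\sigma$, $a_i=f\cdot i$ and $a=\sup_{i:\sigma}a_i$. The recursion theorem gives computable functions with
\[ \mathrm{In}(a,b)=\Sigma_{j:\bar b}\,\mathrm{Eq}(a,b_j),\qquad \mathrm{Eq}(a,b)=\Pi_{i:\bar a}\,\mathrm{In}(a_i,b)\times\Pi_{j:\bar b}\,\mathrm{In}(b_j,a). \]
By induction on $a\in\mathcal{V}$, both $\mathrm{Eq}(a,b)$ and $\mathrm{Eq}(b,a)$ are types for all $b\in\mathcal{V}$.

Now use Kleene's realizability with domain $\mathcal{V}$. Thus a realizer of $\exists x\,\varphi$ is a pair of a witness and a realizer, and a realizer of $\forall x\,\varphi$ is applied to elements of $\mathcal{V}$. The realizers of $a\in b$ and $a=b$ are the members of $\mathrm{In}(a,b)$ and $\mathrm{Eq}(a,b)$, and those of $a\eps b$ are the $j:\bar b$ for which $b_j$ is the number $a$. Then (I1) is realized by construction and (I2) by the recursion theorem. For (I3) use a supremum over the two-element type, the set $\sup_{\pr{i,j}}(a_i)_j$, and $\hat\omega=\sup_n\hat n$, where $\hat n=\sup_{m<n}\hat m$.

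For $\varepsilon$-bounded $\varphi$, the propositions-as-types translation computes from the parameters a type $\|\varphi\|$. By induction on $\varphi$, members of $\|\varphi\|$ and realizers of $\varphi$ can be computed from each other. So (I4) is witnessed by the supremum of the $a_i$ over $\pr{i,r}:\Sigma_{i:\bar a}\|\varphi(a_i)\|$. A realizer of the premise of (I5) computes a witness $y_i$ from each $i:\bar a$, and we take $\sup_{i:\bar a}y_i$. For (I6) take
\[ c=\textstyle\sup_{g:\bar a\to\bar b}\,\sup_{i:\bar a}\,b_{g\cdot i}; \]
a realizer of the premise computes the required $g$. By Lemma \ref{intensional}, each theorem of $\CZF$ has a realizer.

It is realized that $\hat\omega$ is the set of natural numbers and, uniformly in $n$, that $\widehat{n+1}$ is the successor of $\hat n$. By induction on the definition of a primitive recursive function $h$, one therefore computes from $n$ a realizer of $h(\hat n)=\widehat{h(n)}$, and likewise for several arguments. Since $\beta$ is computable, the supremum of the internal ordered pairs of $\hat n$ and $\widehat{\beta(n)}$ belongs to $\mathcal{V}$, and it is realized to be a path through $K$. By hypothesis, it is also realized that there is no path. This is a contradiction.
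\end{proof}

\subsection{A generic path}\label{boolean}

We now construct, in $\CZF^-$, a model of $\CZF^-$ with a path through $K$. Its truth values are infinitary propositional formulas, which form a proper class. The idea is that of the proof of Barr's theorem by cut elimination, which Rathjen \cite{Ra16} carried out constructively.

\emph{Propositions} are generated from literals $[v]$ and $\lnot[v]$, for $v\in\N^{<\N}$, by forming $\bigvee\Phi$ and $\bigwedge\Phi$ for sets $\Phi$. Negation is defined by the De Morgan laws, and $\bot=\bigvee\emptyset$, $\top=\bigwedge\emptyset$. The literal $[v]$ is \emph{true at} $u$ if $u$ extends $v$, and $\lnot[v]$ is true at $u$ if neither of $u,v$ extends the other. For sets $\Gamma$ of propositions, define $u\vdash\Gamma$ inductively to hold if
\begin{enumerate}
\item[(a)] $u\notin K$; or
\item[(b)] $u*n\vdash\Gamma$ for all $n$; or
\item[(c)] $\Gamma$ contains a literal true at $u$; or
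\item[(d)] $\bigvee\Phi\in\Gamma$ and $u\vdash\Gamma,p$ for some $p\in\Phi$; or
\item[(e)] $\bigwedge\Phi\in\Gamma$ and $u\vdash\Gamma,p$ for all $p\in\Phi$.
\end{enumerate}

\begin{lemm}\label{cut}
\begin{enumerate}
\item If $u\vdash\Gamma$, $v$ extends $u$ and $\Gamma\subseteq\Delta$, then $v\vdash\Delta$.
\item $u\vdash p,\lnot p$.
\item If $u\vdash\Gamma,\bigwedge\Phi$ and $q\in\Phi$, then $u\vdash\Gamma,q$.
\item If $u\vdash\Gamma,p$ and $u\vdash\Gamma,\lnot p$, then $u\vdash\Gamma$.
\end{enumerate}
\end{lemm}
\begin{proof}
(1) is an induction on derivations; in case (b), either $v=u$ or $v$ extends some $u*n$. (2) is an induction on $p$. For a literal $[v]$, rule (b) reduces us to the case $|u|\geq|v|$, where (c) applies.

For (3) we show, by induction on $u\vdash\Delta$, that $u\vdash\Gamma,q$ for all $\Gamma$ with $\Delta\subseteq\Gamma\cup\{\bigwedge\Phi\}$. The principal formula of an inference then belongs to $\Gamma$ or equals $\bigwedge\Phi$, so no equality of propositions has to be decided. In the first case we repeat the inference. In the second we apply the induction hypothesis to the premise for $q$.

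We prove (4) by induction on $p$. If $p$ is $[v]$ or $\lnot[v]$, then by (1) and (b) we may assume $|u|\geq|v|$. One of the two literals is now true at no extension of $u$, and can be deleted from its derivation. Otherwise we may assume by symmetry that $p=\bigvee\Phi$. By (3), $u\vdash\Gamma,\lnot q$ for all $q\in\Phi$. We show by induction on $v\vdash\Delta$ that $v\vdash\Gamma'$ whenever $v$ extends $u$, $\Gamma\subseteq\Gamma'$ and $\Delta\subseteq\Gamma'\cup\{p\}$. The only inference which cannot simply be repeated is (d) with principal formula $p$. There the inner induction hypothesis gives $v\vdash\Gamma',q$ for some $q\in\Phi$. Since $v\vdash\Gamma',\lnot q$ by (1), the outer one gives $v\vdash\Gamma'$.
\end{proof}

Put $p\leq q$ if $\pr{\,}\vdash\lnot p,q$. By Lemma \ref{cut} this is a preorder in which $\bigvee$ and $\bigwedge$ are joins and meets. Moreover, $p\land q\leq r$ and $p\leq\lnot q\lor r$ are both equivalent to $\pr{\,}\vdash\lnot p,\lnot q,r$. So the propositions form a preordered Boolean algebra with all set-indexed joins and meets. Its order need not be given by a bounded formula, but its operations are explicit, and that is all we need to follow the usual construction of a model (compare \cite{Ga06}).

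\begin{proof}[Proof of Proposition \ref{paths}]
In this proof a name is, inductively, a set of pairs $(q,z)$ of a proposition and a name. Say that a class $Z$ of propositions \emph{covers} $p$ if $p\leq\bigvee\Phi$ for some set $\Phi\subseteq Z$. Define forcing by
\[
\begin{array}{lcl}
p\Vdash x\eps y & \Leftrightarrow & p\leq\bigvee\{q:(q,x)\in y\}\\
p\Vdash\bot & \Leftrightarrow & p\leq\bot\\
p\Vdash\varphi\lor\psi & \Leftrightarrow & \{q:q\Vdash\varphi\text{ or } q\Vdash\psi\}\text{ covers } p\\
p\Vdash\exists x\,\varphi(x) & \Leftrightarrow & \{q:q\Vdash\varphi(x)\text{ for some name } x\}\text{ covers } p\\
p\Vdash\varphi\to\psi & \Leftrightarrow & \text{every } q\leq p\text{ which forces }\varphi\text{ forces }\psi,
\end{array}
\]
with the obvious clauses for $\land$ and $\forall$. To each $\varepsilon$-bounded formula we assign a proposition $\|\varphi\|$, using the Boolean operations and
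\[ \|(\forall z\eps a)\,\varphi\|=\bigwedge_{(q,z)\in a}(\lnot q\lor\|\varphi(z)\|),\qquad \|(\exists z\eps a)\,\varphi\|=\bigvee_{(q,z)\in a}(q\land\|\varphi(z)\|). \]
The values of $x\in y$ and $x=y$ are defined recursively by (I1), and these formulas are forced by the propositions below their values.

The class of propositions forcing a formula is downwards closed and closed under joins. For $\lor$ and $\exists$ this uses Strong Collection, and for $\to$ it uses distributivity. Hence intuitionistic logic is sound. By induction, $p\Vdash\varphi$ is equivalent to $p\leq\|\varphi\|$ for $\varepsilon$-bounded $\varphi$.

So (I1) is forced, and (I2) follows by induction on names. For (I3) use $\{(\top,a),(\top,b)\}$, the set of all $(\top,z)$ with $z$ occurring in a name occurring in $a$, and $\check\omega=\{(\top,\check n):n\in\N\}$, where $\check n=\{(\top,\check m):m<n\}$. For (I4) use $\{(q\land\|\varphi(z)\|,z):(q,z)\in a\}$.

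For (I5), suppose $p\Vdash(\forall x\eps a)\,\exists y\,\varphi$. For each $(q,x)\in a$, Strong Collection gives a set of pairs $(r,y)$, all with $r\leq q$ and $r\Vdash\varphi(x,y)$, whose first components cover $p\land q$. Collect such sets by Strong Collection once more, and let $b$ be their union. Then $p\Vdash\mathrm{B}(x\eps a,y\eps b)\,\varphi$. By Lemma \ref{intensional}, $\top$ forces every theorem of $\CZF^-$.

It is forced that $\check\omega$ is the set of natural numbers, and primitive recursive functions take their usual values on the $\check n$. Let $\dot\beta$ be the name which contains, with weight $[u]$, the internal ordered pair of the length of $u$ and $u$, for each $u\in\N^{<\N}$. Applying (b) until the literals involved are decided, one finds that $[u]\land[v]\leq\bot$ for distinct $u,v$ of the same length, and that
\[ \top\leq\bigvee\{[u]\land[u*m]:|u|=n,\ u*m\in K\} \]
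for every $n$. So $\top$ forces that $\dot\beta$ is a path through $K$. By Lemma \ref{remove} it also forces that there is none. Hence $\top\leq\bot$, that is, $\pr{\,}\vdash\bigvee\emptyset$. A derivation of this can use only (a) and (b), which means that $\pr{\,}\cov\{u:u\notin K\}$.
\end{proof}

\subsection{Geometric covers}

To reach arbitrary geometric spaces, including uncountable ones, we consider the tree of attempts to build a countable model with a point that avoids the cover. This is in the spirit of dynamical proofs \cite{CLR}.

\begin{prop}\label{covers}
Let $X$ be a geometric formal space over $\TT$, let $H$ and $S$ be binary geometric relations, and write $S(k)=\{q\in\PP:S(k,q)\}$. Suppose $\CZF$ proves that whenever $H(k,p)$, we have $p\in\PP$ and every point in $\ext(p)$ meets $S(k)$. Then $\CZF$ proves that $H(k,p)$ implies $p\cov S(k)$.
\end{prop}
\begin{proof}
Consider a chain of finite structures $N_0\to\dots\to N_m$, with a tree $k$ over $N_0$ and a tree $p_j$ over each $N_j$. We identify trees with their images further along the chain. A fact about one of the finitely many relations in $\TT$, $X$, $H$, $S$ is \emph{visible at stage $j$} if it has a derivation of size at most $j$ in $N_j$. A \emph{run} is such a chain, together with derivations witnessing the following conditions for all $j<m$:
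\begin{description}
\item[(R1)] $H(k,p_0)$ holds in $N_0$, and $p_{j+1}\leq p_j$ holds in $N_{j+1}$.
\item[(R2)] If $P\subseteq Q$ is an axiom of $\TT$ and $P(a)$ is visible at stage $j$, then $Q(a)$ holds in $N_{j+1}$.
\item[(R3)] If $l\leq j$, and $p_l\leq q$ and $i\in I(q)$ are visible at stage $j$, then in $N_{j+1}$ we have $p_{j+1}\leq q'$ for some $q'\in C(q,i)$.
\end{description}
The first half of (R1) is also required when $m=0$. A run has \emph{succeeded} if, for some $l\leq j\leq m$ and some $q$, both $p_l\leq q$ and $S(k,q)$ are visible at stage $j$. Code a run as a sequence of numbers, with one entry for each stage. Let $K$ consist of the empty sequence and the runs which have not succeeded. It is primitive recursive and closed under initial segments.

We first show in $\CZF$ that there is no path through $K$. A path gives an infinite chain; let $M$ be its colimit. By Lemma \ref{finitary}(2), every fact true in $M$ is visible at all sufficiently late stages. So $M$ is a model by (R2), and $x=\{q:\exists l\ p_l\leq q\}$ is a point in $\ext(p_0)$ by (R1) and (R3). By hypothesis $x$ meets $S(k)$. This too becomes visible, so some run on the path has succeeded, a contradiction.

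By Proposition \ref{paths} we may now argue by induction over $K$. Let $\Psi(\pr{\,})$ be the desired conclusion, for all models. For nonempty $u$, let $\Psi(u)$ say:
\begin{quote}
if $u$ is a run with last stage $m$, then $h(p_m)\cov S(hk)$ for every model $M$ and every homomorphism $h\colon N_m\to M$.
\end{quote}
In this situation $h(p_m)\leq h(p_l)$ for all $l\leq m$. So $\Psi$ holds of runs which have succeeded, and hence of all $u\notin K$. It remains to derive $\Psi(u)$ from $\forall n\,\Psi(u*n)$. For $u=\pr{\,}$ this follows from Lemma \ref{finitary}(1), with $N$ empty, applied to $H(k,p)$.

Let $u$ be a run and let $h\colon N_m\to M$ be given. There are finitely many pairs $(q,i)$ satisfying the premise of (R3) for $j=m$, and $h(p_m)\cov C(hq,hi)$ for each of them. Therefore $h(p_m)\cov Z$, where $Z$ is the set of $p'\leq h(p_m)$ which belong to all these $\dn C(hq,hi)$. Let $p'\in Z$. All the facts which (R1)--(R3) require of the next stage hold in $M$, with $p'$ in the role of $p_{m+1}$. By Lemma \ref{finitary}(1), there are a run $u*n$ and a homomorphism $h'\colon N_{m+1}\to M$ extending $h$, with $h'(p_{m+1})=p'$. So $p'\cov S(hk)$ by $\Psi(u*n)$. As this holds for all $p'\in Z$, we get $h(p_m)\cov S(hk)$.
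\end{proof}

A family $(p_j,F_j)_{j\in J}$, with $p_j\in\PP_X$ and $F_j\subseteq\dn p_j\times\PP_Y$, is called \emph{geometric} if $j\in J$, $p=p_j$ and $F_j(u,v)$ are geometric relations.

\begin{coro}\label{morphisms}
Suppose $\CZF$ proves, of a geometric family, that each $F_j$ satisfies {\rm (M1)} and that $F_j(x)$ is a point of $Y$ for all $x\in\ext(p_j)$. Then $\CZF$ proves that each $F_j$ is a morphism $X|p_j\to Y$. The same holds for a single geometric relation $F$ on all of $X$.
\end{coro}
\begin{proof}
Each of (M2)--(M4) has the form ``$H(k,u)$ implies $u\cov S(k)$'', where $k$ lists the parameters $j,v,v',i$. The corresponding statements about points say that $F_j(x)$ is inhabited, is directed and meets basic covers. Apply Proposition \ref{covers}.
\end{proof}

\section{Main results}

Throughout this section $X$ and $Y$ are geometric formal spaces over a geometric theory $\TT$. The formula $\varphi$ is arbitrary, and may contain the model $M$ and further free variables.

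\begin{theo}[Derived Rule of Local Continuous Choice]\label{main}
Suppose that
\[ \CZF\vdash(\forall x\in\pt(X))\,(\exists y\in\pt(Y))\,\varphi(x,y). \]
Then there is a geometric family $(p_j,F_j)_{j\in J}$ for which $\CZF$ proves:
\begin{enumerate}
\item $\{p_j:j\in J\}$ covers $X$;
\item each $F_j$ is a morphism $X|p_j\to Y$;
\item for each $j\in J$ and $x\in\ext(p_j)$ there is a point $y\supseteq F_j(x)$ with $\varphi(x,y)$.
\end{enumerate}
In particular, if $\CZF$ proves that $Y$ is $T_1$, then it proves $\varphi(x,F_j(x))$ for all $j\in J$ and $x\in\ext(p_j)$.
\end{theo}
\begin{proof}
Regard $Y$ as a space over $\TT[X]$, and let $E$ and $G$ be given by Proposition \ref{witness}. Put
\[ J=\{\pr{p,r}:p\in\PP_X,\ r\in E(M,\up p)\}. \]
For $j=\pr{p,r}\in J$ let $p_j=p$, and let $F_j(u,v)$ hold if $u\leq p$ and $G(r,v)$ holds in $(M,\up u)$. This family is geometric. It satisfies (M1), because geometric relations are monotone in the relation symbols and $G(r,-)$ was defined as an upward closure.

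Reason in $\CZF$. If $x$ is a point, then $E(M,x)$ is inhabited, so by (\ref{scott}) it contains some $p_j$. If $j=\pr{p,r}\in J$ and $x\in\ext(p)$, then (\ref{scott}) shows that $r\in E(M,x)$, and that $F_j(x)$ is the point $y_r$ computed in $(M,x)$. This gives (3). Now (1) follows from Proposition \ref{covers}, and (2) from Corollary \ref{morphisms}.
\end{proof}

If $X$ and $Y$ are recursively presented, the family is recursively enumerable, so the choices are computable as well as continuous. The condition $T_1$ is exactly what is needed for the last sentence of the theorem:

\begin{theo}[Derived Continuity Rule]\label{continuity}
For a given $Y$ the following are equivalent:
\begin{enumerate}
\item $\CZF$ proves that $Y$ is $T_1$.
\item For all $X$ and $\varphi$, Theorem \ref{main} holds with $y=F_j(x)$.
\item For all $X$ and $\varphi$, if $\CZF\vdash(\forall x\in\pt(X))\,(\exists!y\in\pt(Y))\,\varphi(x,y)$, then there is a geometric relation $F$ for which $\CZF$ proves that $F$ is a morphism $X\to Y$ and that $\varphi(x,F(x))$ for all points $x$.
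\end{enumerate}
\end{theo}
\begin{proof}
We have seen that (1) implies (2). For (2) $\Rightarrow$ (3), put $F=\bigcup_jF_j$. For a point $x$, the set $F(x)$ is the union of the $F_j(x)$ with $p_j\in x$. There is such a $j$, and every such $F_j(x)$ equals the unique $y$ with $\varphi(x,y)$. So $F(x)=y$, and $F$ is a morphism by Corollary \ref{morphisms}.

For (3) $\Rightarrow$ (1), let $X$ have basic opens $\PP_Y\times\PP_Y\times\{0,1\}$, with the product order, where $1\leq0$. The basic covers of $(v,v',t)$ are
\[ \{(w,v',t):w\in C(v,i)\},\quad\{(v,w,t):w\in C(v',i')\},\quad\{(v,w,t):w\leq v,v'\}, \]
for $i\in I(v)$ and $i'\in I(v')$. The covering axiom is inherited from $Y$. The points of $X$ are the sets $y\times y'\times\tau$, where $y\subseteq y'$ are points of $Y$ and $0\in\tau\subseteq\{0,1\}$. Define
\[ f(y\times y'\times\tau)=y\cup\{v\in y':1\notin\tau\}. \]
This is a point of $Y$: given two of its elements, either both are in $y$, or $1\notin\tau$ and the set equals $y'$. By (3), $f$ is provably induced by a morphism, and so preserves inclusions. Hence, for any points $y\subseteq y'$,
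\[ y'=f(y\times y'\times\{0\})\subseteq f(y\times y'\times\{0,1\})=y.\qedhere \]
\end{proof}

By Examples \ref{examples}, the rule applies when $Y$ is Baire space, the Dedekind reals or the completion of any metric space, whatever the domain $X$ may be.

\begin{theo}[Derived Covering Rule]\label{covering}
For a given $X$ the following are equivalent:
\begin{enumerate}
\item $\CZF$ proves that $X$ is pointwise overt.
\item For every $\varphi$, if $\CZF\vdash(\forall p\in\PP)\,(\forall x\in\ext(p))\,(\exists q\in x)\,\varphi(p,q)$, then $\CZF\vdash(\forall p\in\PP)\ p\cov\{q\in\PP:\varphi(p,q)\}$.
\end{enumerate}
\end{theo}
\begin{proof}
For (2) $\Rightarrow$ (1), let $\varphi(p,q)$ say that $q\leq p$ and $\ext(p)$ is inhabited.

Assume (1) and the premise of (2). Let $X'$ be the disjoint sum of the spaces $X|p$. Its basic opens are the $\pr{p,u}$ with $u\leq p$, and its points are the pairs $(p,x)$ with $x\in\ext(p)$. Apply Theorem \ref{main} to $X'$, the discrete space $\PP$, and the formula $q\in x\land\varphi(p,q)$. Let $L(p,u,q)$ be the geometric relation $(\exists j\in J)\,F_j(\pr{p,u},q)$. By part (1) of that theorem and (M2), $\CZF$ proves
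\[ p\cov\{u:\exists q\,L(p,u,q)\}. \]
By part (3), it proves that $L(p,u,q)$ and $x\in\ext(u)$ imply $q\in x$ and $\varphi(p,q)$. This has two consequences. First, by Proposition \ref{covers}, $L(p,u,q)$ implies $u\cov\{q\}$. Secondly, $L(p,u,q)$ implies $\varphi(p,q)$ provided that $\ext(u)$ is inhabited.

So if $L(p,u,q)$, then every member of $\{u'\leq u:\ext(u)\text{ is inhabited}\}$ is covered by $\{q':\varphi(p,q')\}$. By pointwise overtness so is $u$, and hence so is $p$.
\end{proof}

\begin{coro}[Derived Bar Induction Rule]\label{bar}
Let $B$ be a geometric set. Suppose $\CZF$ proves that every $\alpha\colon\N\to B$ has an initial segment satisfying $\varphi$. Then $\CZF$ proves: if $\varphi$ is inherited by extensions, and $(\forall b\in B)\,\varphi(u*b)$ implies $\varphi(u)$ for all $u$, then $\varphi(\pr{\,})$.
\end{coro}
\begin{proof}
The space $B^\N$ is pointwise overt, so $\CZF$ proves $\pr{\,}\cov\{u:\varphi(u)\}$. Apply induction on covers.
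\end{proof}

The cases $B=2$ and $B=\N$ give the Fan rule and the Bar Induction rule of \cite{BM}. One may also take for $\TT$ the theory of a set $B$ with a map to the Dedekind reals, apply $\varphi$ to the images of sequences, and specialise to $B=\mathbb{R}$ in the conclusion. This gives the Bar Induction rule for sequences of real numbers, with no continuity assumption on the bar.

\begin{coro}[Derived Heine--Borel Rule]
If $\CZF$ proves that every Dedekind real in $[0,1]$ lies in a rational open interval satisfying $\varphi$, then $\CZF$ proves that finitely many such intervals cover $[0,1]$.
\end{coro}
\begin{proof}
Let $X$ be the completion of $\mathbb{Q}\cap[0,1]$, and let $S$ be the class of balls whose points all lie in one interval satisfying $\varphi$. By Theorem \ref{covering}, $S$ provably covers $X$. Call $p$ \emph{tame} if, for each $q<p$, finitely many intervals satisfying $\varphi$ cover $\ext(q)$. The members of $\dn S$ are tame. If all members of $C(p,n)$ are tame, then so is $p$: for $q<p$ and small enough $\delta$, finitely many balls $(c,\delta)$ with $(c,2\delta)\in C(p,n)$ cover $\ext(q)$. So all balls are tame. Now consider $(0,2)<(0,3)$.
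\end{proof}

We end with three remarks on the scope of these results.

\begin{rema}
``Geometric'' cannot be weakened to ``definable''. Let CT say that all functions $\N\to\N$ are recursive, and let $B=\{i\in2:\mathrm{CT}\}$. Let $\varphi(u)$ say: if CT holds, then the extensions of $u$ in Kleene's tree have bounded length. Any $\alpha\colon\N\to B$ shows that CT holds, and therefore leaves Kleene's tree. So all hypotheses of Corollary \ref{bar} are provable. But $\varphi(\pr{\,})$ refutes CT, which is consistent with $\CZF$ by number realizability.
\end{rema}

\begin{rema}
Theorem \ref{main} is false for $\CZF$ with countable choice. That theory proves that every Dedekind real is the limit of some $y\in\mathbb{Q}^\N$. A local continuous choice of $y$ would be a nonconstant continuous map from an interval to a totally disconnected space. We have not investigated whether Theorem \ref{continuity}(3) and Theorem \ref{covering} survive the addition of choice principles.
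\end{rema}

\begin{rema}
The theorems of this section hold with $\IZF$ in place of $\CZF$. Section \ref{real} covers that theory. Proposition \ref{paths} holds with $\IZF$ on both sides, because in $\IZF$ one obtains a generic path by taking sheaves over the closed subspace of formal Baire space determined by $K$. The remaining proofs are unchanged. For $\CZF+\Sep$ and $\CZF+\Pow$, Section \ref{real} gives Theorem \ref{main} in its pointwise form: every point lies in some $p_j$, and each $F_j$ maps the points of $p_j$ continuously to points of $Y$. For $\CZF+\Pow$ the formal version is false, as we now show.
\end{rema}

\appendix

\section{Failure of the Bar Induction rule with Power Set}\label{app}

Let $\prec$ be the standard primitive recursive ordering of $\N$ whose order type is the Bachmann--Howard ordinal. Let $\mathbf{Z}_{BH}$ be classical Zermelo set theory together with an axiom, for each notation $\tau$, saying that the von Neumann hierarchy up to $\tau$ exists. Rathjen showed that $\CZF+\Pow$ has the same proof-theoretic strength as Power Kripke--Platek set theory \cite{Ra12}, and that the latter is proof-theoretically reducible to $\mathbf{Z}_{BH}$ \cite{Ra14}. We use these results in the following form: arithmetic proves that the consistency of $\mathbf{Z}_{BH}$ implies that of $\CZF+\Pow$.

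\begin{theo}
There is a formula $\varphi(u)$ which $\CZF+\Pow$ proves to be a monotone and inductive bar on $\N^{<\N}$, but for which it does not prove $\varphi(\pr{\,})$.
\end{theo}
\begin{proof}
Reason in $\CZF+\Pow$. The $\lnot\lnot$-stable subsets of $\{0\}$ form a set $\mathbb{B}$, which is a nontrivial complete Boolean algebra. Let $\psi(\tau)$ say that there is exactly one family $(W_\sigma)_{\sigma\preceq\tau}$ with
\[ W_\sigma=\bigcup_{\rho\prec\sigma}\mathrm{Pow}(\mathbb{B}\times W_\rho). \]
By Replacement and $\Pow$, the formula $\psi$ is progressive: $(\forall\sigma\prec\tau)\,\psi(\sigma)$ implies $\psi(\tau)$. Let $\varphi(u)$ say that, if $u$ is $\prec$-descending, then $\psi(\tau)$ holds for every $\tau$ which lies below all entries of $u$.

Clearly $\varphi$ is monotone. It is also inductive. For if $u$ is descending and $\tau$ lies below its entries, then $\varphi(u*\tau)$ gives $\psi(\sigma)$ for all $\sigma\prec\tau$, and hence $\psi(\tau)$. To see that it is a bar, recall that classical second-order arithmetic proves $\forall\alpha\,\exists n\,\lnot(\alpha(n+1)\prec\alpha(n))$. By the negative translation and Friedman's translation \cite{Fr78}, so does intuitionistic second-order arithmetic, which is contained in $\CZF+\Pow$.

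Suppose now that $\varphi(\pr{\,})$ holds. Then $W=\bigcup_\sigma W_\sigma$ is a set of $\mathbb{B}$-valued names. Interpret $\varepsilon$, $\in$ and $=$ by the formulas of Section \ref{boolean}, with $\mathbb{B}$ as the algebra of truth values, and let the quantifiers range over $W$. Since $W$ and $\mathbb{B}$ are sets, there is a function assigning a value to every coded formula with parameters in $W$, and it validates classical logic.

The names used in Section \ref{boolean} for (I3) and (I4) lie in $W$, because the order type of $\prec$ is a limit greater than $\omega$. As every formula has a value, (I1)--(I4) are valid for all formulas. So Extensionality, Set Induction, Pairing, Union, Infinity and full Separation are valid, as in Lemma \ref{intensional}. Put $v_\sigma=\{\top\}\times W_\sigma$. Every subset of $\mathbb{B}\times W_\rho$ names a subset of $v_\rho$. Conversely, for every name $x$,
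\[ \|x\subseteq v_\rho\|\leq\big\|\,x=\{(\|z\in x\|,z):z\in W_\rho\}\,\big\|. \]
Hence $v_\sigma=\bigcup_{\rho\prec\sigma}\mathrm{Pow}(v_\rho)$ is valid, and so is Power Set. For each $\tau$, the function $\sigma\mapsto v_\sigma$ on $\{\sigma:\sigma\preceq\tau\}$ has a name which appears finitely many levels above $\max(\tau,\omega)$. So $W$ is a $\mathbb{B}$-valued model of $\mathbf{Z}_{BH}$, and that theory is consistent.

Thus $\CZF+\Pow$ proves that $\varphi(\pr{\,})$ implies its own consistency. By G\"odel's second incompleteness theorem, it does not prove $\varphi(\pr{\,})$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ac78} P.~Aczel. The type theoretic interpretation of constructive set theory. In \emph{Logic Colloquium '77}. North-Holland, 1978.

\bibitem{AR} P.~Aczel and M.~Rathjen. Notes on constructive set theory. Report 40, Institut Mittag-Leffler, 2000/2001.

\bibitem{Be77} M.~Beeson. Principles of continuous choice and continuity of functions in formal systems for constructive mathematics. \emph{Ann. Math. Logic} 12, 1977.

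\bibitem{Be85} M.~Beeson. \emph{Foundations of Constructive Mathematics}. Springer, 1985.

\bibitem{BM} B.~van den Berg and I.~Moerdijk. Derived rules for predicative set theory: an application of sheaves. \emph{Ann. Pure Appl. Logic} 163, 2012. arXiv:1009.3553.

\bibitem{CAT} L.~Cohen, S.~Abreu Faro and R.~Tate. The effects of effects on constructivism. \emph{Electron. Notes Theor. Comput. Sci.} 347, 2019.

\bibitem{CSSV} T.~Coquand, G.~Sambin, J.~Smith and S.~Valentini. Inductively generated formal topologies. \emph{Ann. Pure Appl. Logic} 124, 2003.

\bibitem{CLR} M.~Coste, H.~Lombardi and M.-F.~Roy. Dynamical method in algebra: effective Nullstellens\"atze. \emph{Ann. Pure Appl. Logic} 111, 2001.

\bibitem{Fr73} H.~Friedman. The consistency of classical set theory relative to a set theory with intuitionistic logic. \emph{J. Symbolic Logic} 38, 1973.

\bibitem{Fr78} H.~Friedman. Classically and intuitionistically provably recursive functions. In \emph{Higher Set Theory}, Lecture Notes in Math. 669. Springer, 1978.

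\bibitem{FNR} E.~Frittaion, T.~Nemoto and M.~Rathjen. Choice and independence of premise rules in intuitionistic set theory. \emph{Ann. Pure Appl. Logic} 174, 2023. arXiv:2411.19907.

\bibitem{Ga06} N.~Gambino. Heyting-valued interpretations for constructive set theory. \emph{Ann. Pure Appl. Logic} 137, 2006.

\bibitem{Gr84} R.~J.~Grayson. Heyting-valued semantics. In \emph{Logic Colloquium '82}. North-Holland, 1984.

\bibitem{GR94} E.~Griffor and M.~Rathjen. The strength of some Martin-L\"of type theories. \emph{Arch. Math. Logic} 33, 1994.

\bibitem{Ha80} S.~Hayashi. Derived rules related to a constructive theory of metric spaces in intuitionistic higher order arithmetic without countable choice. \emph{Ann. Math. Logic} 19, 1980.

\bibitem{Ha82} S.~Hayashi. A note on the bar induction rule. In \emph{The L.~E.~J.~Brouwer Centenary Symposium}. North-Holland, 1982.

\bibitem{Li79} V.~Lifschitz. $\mathrm{CT}_0$ is stronger than $\mathrm{CT}_0!$. \emph{Proc. Amer. Math. Soc.} 73, 1979.

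\bibitem{Mo69} Y.~N.~Moschovakis. Abstract first order computability I. \emph{Trans. Amer. Math. Soc.} 138, 1969.

\bibitem{Ra05} M.~Rathjen. The disjunction and related properties for constructive Zermelo--Fraenkel set theory. \emph{J. Symbolic Logic} 70, 2005.

\bibitem{Ra12} M.~Rathjen. Constructive Zermelo--Fraenkel set theory, power set, and the calculus of constructions. In \emph{Epistemology versus Ontology}. Springer, 2012.

\bibitem{Ra14} M.~Rathjen. Relativized ordinal analysis: the case of Power Kripke--Platek set theory. \emph{Ann. Pure Appl. Logic} 165, 2014.

\bibitem{Ra16} M.~Rathjen. Remarks on Barr's theorem: proofs in geometric theories. arXiv:1603.03374, 2016.

\bibitem{Sw14} A.~Swan. CZF does not have the existence property. \emph{Ann. Pure Appl. Logic} 165, 2014.

\bibitem{TvD} A.~S.~Troelstra and D.~van Dalen. \emph{Constructivism in Mathematics}, Vol.~II. North-Holland, 1988.

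\bibitem{Vi05} S.~Vickers. Localic completion of generalized metric spaces I. \emph{Theory Appl. Categ.} 14, 2005.

\bibitem{Vi14} S.~Vickers. Continuity and geometric logic. \emph{J. Appl. Log.} 12, 2014.

\end{thebibliography}

\end{document}
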